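# Giant components of the configuration model after removal by local centralities and by PageRank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad and Pandey determined the giant of the configuration model after vertices are removed by degree. For other strictly local centralities they proved an upper bound ζ and asked for the true size, also for non-local centralities. We prove a structure theorem for every removal rule that can be approximated by local rules. The bound ζ is attained for monotone strictly local centralities under a mild degree condition. If the degree law is unbounded, it is also attained for exact PageRank, at every threshold and damping factor. It is not attained in general: a strictly local rule can leave arbitrarily many giants, and PageRank can leave two.

## 1. Introduction

### 1.1 Previous results

Van der Hofstad and Pandey [1] remove the vertices whose strictly local centrality exceeds a threshold. They show that the largest remaining component has at most $(\zeta+o_P(1))n$ vertices, where $\zeta$ is the survival probability of the local limit. Their main theorem gives equality for degree centrality in the configuration model. It uses Janson's explosion construction [2], which requires the removed set to be independent of the edges. Their first open problem asks for the size of the giant for other local and non-local centralities.

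Van der Hofstad [3], and for deletion cascades Dhara, Pandey and Schulman [4], give conditions under which such upper bounds are sharp. These are global conditions on the finite graphs, to be verified in each model. Existence of a giant is known for particular local rules, such as the layers model [5]. For multipartite graphs with given degrees and a possibly reducible supercritical limit, Maitra [6] shows that the largest component has linear expected size.

On infinite Cayley graphs, the non-hyperfinite clusters of a factor-of-iid percolation fall into countably many indistinguishability classes (Chifan and Ioana [7]; see also Csóka, Mester and Pete [8]). Our Theorem 1 matches such classes with the giants of the finite graph. To my knowledge, this correspondence and Theorems 2–4 are new.

### 1.2 Setting

Each $v\in[n]$ has a deterministic label $x_v$ from a countable set, which determines its degree $d_v=d(x_v)\ge1$. Labels allow for tie-breaking. In the *unlabelled case*, $x_v=d_v$. Put $\ell_n=\sum_v d_v$. As in [1], we assume that the empirical label law converges to a probability law $p$ and that
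$$\ell_n/n\to\mu=\mathbb E D<\infty,$$
where $D$ is the degree under $p$. The graph $G_n$ is obtained by matching the $\ell_n$ half-edges uniformly.

The local limit of $G_n$ is the unimodular Galton–Watson tree $(T,o)$. Its root has a label with law $p$. All other labels are independent with law $d(x)p_x/\mu$, and we write $D^*$ for the corresponding degree.

An *event* is a measurable set $S$ of rooted labelled trees, up to isomorphism. We write $v\in S$ for $(T,v)\in S$. An event $L$ is *local* if it depends only on a ball of fixed radius. In that case $L(G_n)$ is the set of $v$ for which the universal cover of $G_n$, rooted at $v$, lies in $L$.

**Definition.** Random sets $S_n\subseteq[n]$ *have limit* $S$ if $|S_n\triangle L(G_n)|/n\to\mathbb P(S\triangle L)$ in probability for every local event $L$.

We regard $S_n$ as the set of kept vertices. For a strictly local centrality, the vertices below a threshold have a local limit event $S$, because only $o_P(n)$ vertices are near short cycles. Let $C_1,C_2,\dots$ be the components of $G_n[S_n]$ in decreasing order of size.

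The components of $T[S]$ are called *clusters*. An infinite cluster is *thin* if it has at most two ends, and *branching* otherwise. Put
$$\zeta=\mathbb P(o\text{ is in an infinite cluster}),\qquad \zeta_0=\mathbb P(o\text{ is in a thin cluster}).$$
An event is *invariant* if it is almost surely a union of clusters. A *class* is an invariant event of positive probability that consists of branching clusters and cannot be split into two such events.

### 1.3 Results

**Theorem 1 (all locally approximable rules).** Let $S_n$ have limit $S$. Up to a null set, the branching clusters split into at most countably many classes $X_1,X_2,\dots$. Let $\zeta_1\ge\zeta_2\ge\cdots$ be their probabilities, padded with zeros.

(a) If $U_n$ has limit $X_i$, then a single component of $G_n[S_n]$ contains all but $o_P(n)$ vertices of $U_n$.

(b) One can delete $o_P(n)$ further vertices so that $|C_j|/n\to\zeta_j$ in probability for every $j$.

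(c) We have $\zeta_1-o_P(1)\le|C_1|/n\le\zeta+o_P(1)$. The convergence $|C_1|/n\to\zeta$ holds for all sequences with limit $S$ if and only if $\zeta_1=\zeta$. In that case $|C_2|=o_P(n)$.

**Theorem 2 (strictly local centralities).** Let $S_n$ have limit $S$, where $S$ is local, and let $\mathbb P(D\ge3)>0$. Assume that $\mathbb ED^2<\infty$, or that the degrees of vertices in infinite clusters are bounded by a constant.

(a) We have $\zeta=\sum_{i\ge1}\zeta_i$. Hence there is a giant if and only if $\zeta>0$. The $\zeta_i$ are given by a multi-type branching process (Proposition 9).

(b) If $S_n=S(G_n)$ and every label in $G_n$ has $p_x>0$, then $|C_j|/n\to\zeta_j$ in probability for every $j$, with no further deletion.

(c) In the unlabelled case, suppose that $S$ is preserved by passing to rooted subtrees. Then $|C_1|/n\to\zeta$ in probability and $|C_2|=o_P(n)$.

Part (c) covers ball size, truncated Katz centrality, and the collective influence $(d_v-1)\sum_{\operatorname{dist}(u,v)=k}(d_u-1)$. For these three, the degree bound holds automatically.

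**Theorem 3 (PageRank).** Suppose that $D$ is unbounded. Let $R_n$ be graph-normalised PageRank with any damping factor $c\in(0,1)$, and let $R$ be PageRank on $T$. Let $\zeta(r)$ be the probability that $o$ lies in an infinite cluster of $\{R\le r\}$. Then $\zeta(\cdot)$ is continuous, and for every $r$ the set $S_n=\{R_n\le r\}$ satisfies
$$|C_1|/n\to\zeta(r),\qquad |C_2|/n\to0\qquad\text{in probability.}$$
If instead the $\lfloor\alpha n\rfloor$ vertices of highest PageRank are removed, where $0<\alpha<1$, then $|C_1|/n\to\zeta(r_\alpha)$ for any $(1-\alpha)$-quantile $r_\alpha$ of $R(o)$.

**Theorem 4 (several giants).**

(a) For every $J$ there is a bounded degree law for which a strictly local rule leaves at least $J$ giants.

(b) For every $c<1/3$ there are a bounded degree law and a threshold for which PageRank removal leaves at least two giants.

Thus unboundedness cannot be dropped from Theorem 3. We do not address the other questions of [1], such as which centrality is optimal or whether closeness and betweenness are locally approximable.

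## 2. Preliminaries

For a directed edge $e=(u,v)$ of a tree, $\bar e$ is its reversal. The *half-tree* $T_e$ is the side of $e$ containing $v$, rooted at $v$. The *type* $t_k(e)$ records the first $k$ generations of $T_{\bar e}$ and of $T_e$. The type $\tau_k(v)$ of a vertex is its labelled ball of radius $k$.

In $G_n$, types are read in the universal cover. Explicitly, let $h$ be a half-edge at $v$ with partner $h^*$. Put $y_0(h)=\varnothing$ and
$$y_{j+1}(h)=\big(x_v,\ \text{the multiset }\{y_j(g^*):g\ne h\text{ at }v\}\big).\tag{1}$$
Then $t_k(h)=(y_k(h),y_k(h^*))$. For $k\ge1$, the types of the half-edges at $v$ determine $\tau_k(v)$.

Define the law $\hat{\mathbb P}$ of $T$ with a root edge $e=(o,o')$ by
$$\hat{\mathbb E}F=\mu^{-1}\mathbb E\sum_{u\sim o}F(T,(o,u)).$$
We use the following standard facts; see [9] and [10, Chapters 2 and 4].

**(P1)** Under $\hat{\mathbb P}$, the half-trees $T_e$ and $T_{\bar e}$ are independent Galton–Watson (GW) half-trees. The mass transport principle holds. In particular, a null event almost surely occurs at no vertex.

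**(P2)** The empirical laws of $\tau_k$ and $t_k$ in $G_n$ converge in probability, in total variation, to their laws under $\mathbb P$ and $\hat{\mathbb P}$.

**(P3)** Mark each vertex by its membership in finitely many sets that have limits. Then the empirical laws of marked balls of fixed radius, around vertices or edges, converge to the corresponding laws in $T$.

For local events, (P3) is local convergence. The general case follows by approximation: the degrees are uniformly integrable, so small sets have small neighbourhoods.

By (P3), the fraction of vertices in components of size at least $K$ converges to a number that decreases to $\zeta$ as $K\to\infty$. Hence, for fixed $j$,
$$|C_1|+\dots+|C_j|\le(\zeta+o_P(1))n.\tag{2}$$

An edge is *open* if both ends are kept. Every event $X$ is the limit of some sets $U_n$. Indeed, take local events $L_j$ with $\mathbb P(X\triangle L_j)\to0$, and put $U_n=L_{j_n}(G_n)$ with $j_n\to\infty$ slowly. If $X$ is invariant, we may take $U_n\subseteq S_n$, and by (P3) only $o_P(n)$ open edges leave $U_n$.

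A directed edge is *alive* if it starts an open ray. Let $\beta(v)$ be the number of alive edges leaving $v$, and $\deg_S(v)$ the number of open edges at $v$. A cluster is branching exactly when it has a vertex with $\beta\ge3$. The next lemma is a form of the mean-degree criterion in [9, §6].

**Lemma 5.** Let $g\ge0$ be bounded, constant on clusters and zero outside $S$. Then
$$\mathbb E[g(o)(\deg_S(o)-2)]\le\mathbb E[g(o)(\beta(o)-2)^+],$$
with equality if $g$ vanishes on finite clusters.

*Proof.* Finite trees have average degree below 2, so by mass transport they contribute at most zero to the left side. In an infinite cluster, let each vertex with $\beta=1$ send mass $g$ along its alive edge. Then $v$ receives $g(v)(\deg_S(v)-\beta(v))$. So on infinite clusters, $g\deg_S$ has the same expectation as $g(\beta+1_{\beta=1})=g\max(\beta,2)$. ∎

## 3. Proof of Theorem 1

We first prove a version of the edge–vertex entropy inequality (see [11]) that is conditional on types. The resampling step is the coloured configuration model of Bordenave and Caputo [12].

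Let $H$ be the binary entropy function, in nats, and fix $k\ge1$. Let $n_\tau$ and $N_t$ count the vertices of type $\tau$ and the half-edges of type $t$. For $A\subseteq[n]$, let $a_\tau$ and $a_t$ be the fractions of these that belong to $A$.

**Lemma 6.** Let $O$ be a set of edge types closed under reversal, and let $0<\varepsilon<1/2$. With high probability the following holds for all $A\subseteq[n]$. If at most $\varepsilon\ell_n$ edges with type in $O$ have exactly one end in $A$, then
$$\frac12\sum_{t\in O}N_tH(a_t)\le\sum_\tau n_\tau H(a_\tau)+2H(\varepsilon)\ell_n.\tag{3}$$

*Proof.* Condition on the types of all half-edges. Consider any matching that pairs each type $t$ with its reversal $\bar t$. By induction on $j\le k$ in (1), it produces the same $y_j(h)$, and hence the same types. So the conditional law is uniform on these matchings.

Let $B$ be a fixed set of half-edges with types in $O$, containing $b_tN_t$ half-edges of type $t$. We claim that
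$$\mathbb P(B\text{ is matched to itself})\le\prod_{t\in O}\binom{N_t}{b_tN_t}^{-1/2}\le\prod_{t\in O}(N_t+1)e^{-N_tH(b_t)/2}.$$
A pair $t\ne\bar t$ contributes either zero or $\binom{N_t}{b_tN_t}^{-1}$, and in the latter case $b_t=b_{\bar t}$. A type $t=\bar t$ contributes zero or $\binom{N_t/2}{b_tN_t/2}/\binom{N_t}{b_tN_t}\le\binom{N_t}{b_tN_t}^{-1/2}$. This proves the claim.

Suppose $A$ satisfies the hypothesis. Discarding at most $\varepsilon\ell_n$ of its half-edges with types in $O$ leaves a set $B$ that is matched to itself. Given $A$, there are at most $e^{H(\varepsilon)\ell_n}$ choices of $B$. The inequality $|H(a)-H(b)|\le H(|a-b|)$ and concavity give
$$\sum_{t\in O}N_t|H(a_t)-H(b_t)|\le H(\varepsilon)\ell_n.$$
Also,
$$\sum_{A\subseteq[n]}e^{-\sum_\tau n_\tau H(a_\tau)}\le\prod_\tau(n_\tau+1).$$
A union bound over the pairs $(A,B)$ with $A$ violating (3) bounds the conditional failure probability by
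$$e^{-H(\varepsilon)\ell_n/2}\prod_\tau(n_\tau+1)\prod_t(N_t+1).$$
By (P2), only $o_P(n)$ distinct types occur. By concavity of the logarithm, both products are therefore $e^{o_P(n)}$. ∎

Let $O_k$ be the set of types $t$ with $\hat{\mathbb P}(e\text{ open}\mid t_k(e)=t)>1/2$. It is closed under reversal, and martingale convergence gives
$$\hat{\mathbb P}\big(\{e\text{ open}\}\triangle\{t_k(e)\in O_k\}\big)\to0.\tag{4}$$

Every subsequence has a further subsequence along which the following hold almost surely:

- the convergences in (P2) and (P3), for $S_n$ and for any given $U_n$ that has a limit;
- for each $k$ and each rational $\varepsilon$, the conclusion of Lemma 6 with $O=O_k$ for all large $n$.

It suffices to argue along one such deterministic realisation.

Say that $A_n$ has *density* $\varphi$, a $[0,1]$-valued function of $(T,o)$, if $|A_n\cap L(G_n)|/n\to\mathbb E[\varphi;L]$ for all local $L$. Every sequence of sets has a density along a subsequence. To see this, extract limits of all the fractions $a_\tau$. These limits form a bounded martingale in $k$, and $\varphi$ is its limit. Sets with limit $X$ have density $1_X$.

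**Proposition 7.** Suppose that only $o(n)$ open edges leave $A_n\subseteq S_n$, and that $A_n$ has a density $\varphi$ vanishing outside branching clusters. Then $\varphi$ is the indicator of an invariant event.

*Proof.* Let $\psi$ be a bounded local function of a directed edge. The sum of $\psi(u,v)(1_{A_n}(u)-1_{A_n}(v))$ over open directed edges is $o(n)$. Approximate openness by (4) and pass to the limit, using uniform integrability of the degrees and reversal invariance of $\hat{\mathbb P}$. This gives
$$\hat{\mathbb E}\big[\psi(e)(\varphi(o)-\varphi(o'));\ e\text{ open}\big]=0.$$
Since $\psi$ is arbitrary, $\varphi$ is constant on clusters.

Fix $\varepsilon$ and take $k$ large. By (4) and (P3), Lemma 6 applies to $A_n$ for large $n$. Dividing (3) by $n$ and taking limits gives
$$\frac\mu2\hat{\mathbb E}\big[H(\hat{\mathbb E}[\varphi(o)\mid t_k]);\ t_k\in O_k\big]\le\mathbb E\big[H(\mathbb E[\varphi(o)\mid\tau_k])\big]+2\mu H(\varepsilon).$$
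Let $k\to\infty$ and then $\varepsilon\to0$. By martingale convergence,
$$\mathbb E\big[H(\varphi(o))(\deg_S(o)-2)\big]\le0.$$
The equality case of Lemma 5 now shows that $H(\varphi)=0$ wherever $\beta\ge3$. Hence $H(\varphi)=0$ on all branching clusters. ∎

**Existence of the classes.** Suppose that the σ-field of invariant events has a non-atomic part $Y$ of positive probability within the branching clusters. Repeated halving gives invariant events $Y_j\subset Y$ for which the functions $2\cdot1_{Y_j}-1_Y$ are orthogonal. Thus $1_{Y_j}\to\frac12 1_Y$ weakly in $L^2$.

Each $Y_j$ is the limit of subsets of $S_n$ left by $o(n)$ open edges. A slow diagonal choice gives such sets with density $\frac12 1_Y$, contradicting Proposition 7. So the σ-field is purely atomic on the branching clusters, and its atoms are the classes.

**Part (a).** We may assume $U_n\subseteq S_n$. If (a) fails, then along a subsequence there is a union $B_n$ of components such that $A_n=U_n\cap B_n$ and $U_n\setminus B_n$ both have linear size. Only $o(n)$ open edges leave $A_n$. A subsequential density of $A_n$ satisfies $\varphi\le1_{X_i}$ and $0<\mathbb E\varphi<\zeta_i$. By Proposition 7 it splits $X_i$, which is impossible.

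**Part (b).** Choose subsets $U_n^i$ of $S_n$ with limit $X_i$ for $i\ge1$, and let $U_n^0$ have the union of thin clusters as its limit.

By Lemma 5 and (P3), $G_n[U_n^0]$ has $|U_n^0|+o_P(n)$ edges and $o_P(n)$ components. So deleting $o_P(n)$ vertices makes it a forest. Deleting at most $\sqrt n$ more cuts this forest into pieces of size at most $\sqrt n$.

Also delete the ends of all open edges leaving $U_n^i$, for $0\le i\le m_n$. This costs $o_P(n)$ vertices if $m_n\to\infty$ slowly.

The remaining set still has limit $S$. By (a), each $U_n^i$ with $i\ge1$ contains a component of size $\zeta_in+o_P(n)$, and these components are distinct. Fix $m$. Any other component either lies in one of $U_n^0,\dots,U_n^m$ and has size $o_P(n)$, or avoids them all. In the second case (P3) bounds its size by $(\sum_{i>m}\zeta_i+o_P(1))n$. Let $m\to\infty$.

**Part (c)** follows from (a), (b) and (2). ∎

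## 4. Strictly local rules

Let $S$ be local. Fix $k$ so that $t(e)=t_k(e)$ determines whether each end of $e$ is kept.

Call the open edges $(v,w)$ with $w\ne u$ the *children* of an open edge $(u,v)$. Given $t(e)$, the half-tree $T_e$ is obtained by attaching independent GW half-trees below its first $k$ generations. The descendants of $e$ therefore form a branching process with countably many types. Let $q(t)$ be its survival probability from type $t$.

An edge is a *core edge* if it is alive in both directions. Let $\mathcal T$ be the set of types that occur on core edges with positive probability. These are the open types of positive probability with $q(t)q(\bar t)>0$.

A tree is *admissible* if all its labels have $p_x>0$. Two types in $\mathcal T$ are *linked* if some cluster of some admissible tree contains edges of both types. Let $\mathcal T_1,\mathcal T_2,\dots$ be the equivalence classes generated by this relation.

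The next lemma adapts the random-walk argument of Lyons and Schramm [13]. It and Proposition 9 hold for every local $S$.

**Lemma 8.** If $Y$ is invariant and $t\in\mathcal T$, then $\hat{\mathbb P}(o\in Y\mid t(e)=t,\ e\text{ is a core edge})\in\{0,1\}$.

*Proof.* From a core edge $e_0=e$, let $e_{j+1}$ be a uniformly chosen alive child of $e_j$. This kernel is doubly stochastic on directed core edges. By mass transport, it preserves $\hat{\mathbb P}$ restricted to core edges.

For a local event $L$, let $\varphi_j$ be the probability, given $(T,e)$, that the tail of $e_j$ lies in $L$. By stationarity and invariance of $Y$,
$$\hat{\mathbb E}\big[|\varphi_j-1_Y|;\ e\text{ core}\big]\le\hat{\mathbb P}(o\in L\triangle Y).$$
For large $j$, $\varphi_j$ is a function of $(t(e),T_e)$. Letting $L$ approximate $Y$, we see that on core edges $1_Y$ is almost surely a function of $(t(e),T_e)$. By symmetry it is also a function of $(t(e),T_{\bar e})$.

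Given $t(e)=t$ and that both directions are alive, the two half-trees are independent. So $1_Y$ is conditionally constant. ∎

**Proposition 9.** Let $Y_i$ be the event that the cluster of $o$ has a core edge with type in $\mathcal T_i$. The $Y_i$ are disjoint, and none can be split into two invariant events of positive probability. If $\zeta_0=0$, they are the classes, and after reordering
$$\zeta_i=\mathbb P(o\text{ starts an open ray whose edge types eventually lie in }\mathcal T_i).$$

*Proof.* The $Y_i$ are disjoint because $T$ is admissible.

Suppose that $t$ and $t'$ are linked through distinct edges of an admissible tree. Orient these edges away from each other, and consider the open path that contains them as its end edges. With positive probability, $T$ agrees with this tree within distance $k-1$ of the path. This reveals exactly $k$ generations beyond each end edge. So, independently and with positive probability, both end edges are alive outwards. They are then core edges of one cluster.

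Linked types therefore receive the same value in Lemma 8, as do $t$ and $\bar t$. Hence $Y_i$ cannot be split. For the last formula, note that every ray in a cluster with a non-empty core eventually stays in the core. ∎

### Proof of Theorem 2(a)

We must show that $\zeta_0=0$. Let $K$ be the assumed degree bound, with $K=\infty$ if $\mathbb ED^2<\infty$. Then $\nu=\mathbb E[D^*-1;\,D^*\le K]$ is finite.

*Step 1: every open ray contains some type infinitely often.* In a GW half-tree, consider downward paths $v_1,\dots,v_{2k+1}$ from the root in which $v_1,\dots,v_{2k}$ have degree at most $K$. Their expected number is $\nu^{2k}$. The type of the middle edge $(v_k,v_{k+1})$ depends only on the part of the half-tree outside the subtree of $v_{2k+1}$.

Choose a finite set $F$ of types such that the expected number of these paths with middle type outside $F$ is $\theta<1$. The expected number of concatenations of $m$ such paths is $\theta^m$. So, almost surely, every ray with degrees at most $K$ contains a type in $F$. Applying this to all tails of the ray proves the claim.

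*Step 2.* Let $N(e)$ be the number of open rays starting with $e$. If $\zeta_0>0$, there is a type $t$ such that, with positive probability, $N(e)=1$ and the unique ray contains $t$ infinitely often.

Suppose that $N\ge2$ has positive probability from type $t$. Then Lévy's 0–1 law gives $N(e)\ge2$ almost surely whenever $t$ occurs in infinitely many generations, a contradiction. So, starting from $t$, we have $N\le1$ almost surely.

Each generation then contains at most one individual whose type has $q>0$. These individuals form a Markov chain, possibly killed. The chain visits $t$ infinitely often with positive probability. So $t$ is recurrent, and the chain is never killed.

Fix a label $x$ with $p_x>0$ and $d(x)\ge3$. Given $t(e)=t$, with positive probability all vertices of $T_e$ at depths $k,\dots,2k$ have label $x$. The chain's edge from depth $k$ to depth $k+1$ then has a sibling of the same type. This contradicts the previous paragraph, so $\zeta_0=0$. Theorem 1 gives the rest of (a). ∎

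### Proof of Theorem 2(b)

Theorem 1(a) gives, for each class $X_i$, a component with at least $\zeta_in-o_P(n)$ vertices. By (P3) and Proposition 9, it contains edges with types in $\mathcal T_i$.

Every component lifts to a cluster of the universal cover, which is admissible. So a component contains types from at most one $\mathcal T_i$, and the components for different $i$ are distinct. Since $\sum_i\zeta_i=\zeta$, inequality (2) finishes the proof. ∎

### Proof of Theorem 2(c)

Let $d_0$ be the least degree in the support of $D$, and $d_1$ the least one that is at least 2. For $t\in\mathcal T$, take an admissible tree with an open bi-infinite path through an edge of type $t$. Beyond a far point of the path, prune the tree so that path vertices have degree $d_1$ and all other vertices have degree $d_0$. The path stays open by monotonicity, and the chosen edge keeps its type.

Do the same for another $t'\in\mathcal T$. Cut both trees far inside their pruned parts and join them. Every path vertex keeps its $k$-ball, so $t$ and $t'$ are linked. Hence $\zeta_1=\zeta$, and Theorem 1(c) applies. ∎

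**Remark.** For removal by degree, let the label record whether a vertex is removed. The clusters are then Galton–Watson trees, so $\zeta_0=0$ whenever $\mathbb P(D\ge3)>0$. Any two open paths can be concatenated, so there is at most one class. Theorem 1 thus contains the law of large numbers for the size of the giant in [1].

## 5. Proof of Theorem 3

### 5.1 PageRank and its local approximations

Let $(W_j)$ be simple random walk. By reversibility, graph-normalised PageRank equals
$$R(v)=d_vf(v),\qquad f(v)=(1-c)\sum_{j\ge0}c^j\,\mathbb E_v[1/d_{W_j}].\tag{5}$$
This formula also defines $R$ on $T$. The function $f$ is the unique bounded solution of
$$d_vf(v)=1-c+c\sum_{u\sim v}f(u),\tag{6}$$
and $(1-c)/d_v\le f(v)\le1$.

For a half-tree $y$ and $s\in[0,1]$, let $f_{y,s}$ be the bounded solution of (6) on $y$ with boundary value $s$ across the root edge. Stopping the walk when it leaves $y$ shows that each $f_{y,s}(v)$ lies in $[0,1]$ and is affine and strictly increasing in $s$. The same monotonicity holds when there are several boundary values. A vertex is *kept* under a solution $f$ if $d_vf(v)\le r$.

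As in [14], let $R^{(m)}$ be the truncation of (5) to $j\le m$. Then $R^{(m)}(v)\uparrow R(v)$ and $R^{(m)}(v)+d_vc^{m+1}\downarrow R(v)$. Put $S=\{R\le r\}$ and define the local events
$$L_m=\{R^{(m)}(o)+d_oc^{m+1}\le r-1/m\},\qquad L^m=\{R^{(m)}(o)\le r\}.$$
They satisfy
$$L_m\uparrow\{R<r\},\qquad L^m\downarrow S,\qquad L_m(G_n)\subseteq S_n\subseteq L^m(G_n).\tag{7}$$

### 5.2 Two surgery lemmas

A *connector* has a centre $w_0$ adjacent to four arms $w_1,\dots,w_4$. All five vertices have degree $M$. Each arm has one free edge, called its *socket*. Every other neighbour of these five vertices is the root of a half-tree whose first $N$ generations have degree $M'$.

**Lemma 10.** For every $\delta>0$ one can choose $N$, and $M,M'$ in the support of $D$, with the following property. Let $f$ take values in $[0,1]$ and satisfy (6) on a connector. Let $z_i$ be the vertex across socket $i$. Then, for $1\le i\le4$,
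$$f(w_i)<\delta,\qquad Mf(w_0)<1-c+\delta,\qquad Mf(w_i)<1-c+cf(z_i)+\delta.$$

*Proof.* Since $D$ is unbounded, we can take $M>\max(4,25/\delta)$. Let $f_j$ be the maximum of $f$ over generation $j$ of the attached half-trees. By (6), $f_j\le1/M'+cf_{j+1}$ for $j<N$. So for large $M'$ and $N$,
$$f_0\le\frac1{(1-c)M'}+c^N\le M^{-2}.$$
Now (6) gives $f(w_j)\le6/M$ for $0\le j\le4$. Substituting this in (6) gives $Mf(w_0)\le1-c+25/M$ and $Mf(w_i)\le1-c+cf(z_i)+7/M$. ∎

Given a degree bound $K$, we always use connectors with $\delta=c(1-c)/K$.

**Transplanting.** Let $u$ be kept, with distinct neighbours $z,z'$, and suppose that $d_u,d_{z'}\le K$. Then $f(u)\ge\delta$, and (6) at $u$ gives
$$1-c+cf(z)+\delta\le r.$$
Cut the edge $uz$ and plug the side of $z$ into a socket. By Lemma 10 the boundary value at the cut decreases, so $f$ decreases on that side. Consequently:

> **(T)** Every kept vertex on the side of $z$ stays kept. The arm it is attached to and the centre are also kept, whatever occupies the other sockets.

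The same argument applies inside a half-tree with a fixed boundary value.

Call a half-tree $y$ with root $z$ *pluggable* if $1-c+cf_{y,\delta}(z)+\delta\le r$. Call its vertices *safe* if they are kept under $f_{y,\delta}$. When a pluggable half-tree occupies a socket, its safe vertices, its arm and the centre are kept. In the situation above, within the full tree $T$, the half-tree $T_{(u,z)}$ is pluggable and its kept vertices are safe.

From now on, give the vertices of $T$ their Ulam–Harris addresses, and write $T_v$ for the half-tree below $v$.

**Lemma 11.** Let $E$ be an event, let $\Gamma$ be a set of half-trees of GW probability $\gamma>0$, and let $K,\eta>0$. It is impossible that for infinitely many $j$ there exist $E_j\subseteq E$ with $\mathbb P(E_j)\ge\eta$ and a vertex $V=V(T)$ of depth at least $j$, such that on $E_j$:

1. replacing $T_V$ by any member of $\Gamma$ gives a tree $T'\notin E$;
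2. $V$ belongs to a set $\Lambda_j(T')$ of at most $K$ addresses that is determined by $T'$.

*Proof.* Sample the replacement from the GW law conditioned on $\Gamma$. For a fixed address $v$, on the event $v\in T$, the law of the modified tree is at most $\gamma^{-1}\mathbb P$. So for every event $B$,
$$\mathbb P(E_j,\ T'\in B)\le\gamma^{-1}\sum_v\mathbb P(T\in B,\ v\in\Lambda_j(T))\le K\gamma^{-1}\mathbb P(B).$$
Take $B=L\setminus E$ with $L$ local. For large $j$ the replacement does not affect $L$, so
$$\eta-\mathbb P(E\setminus L)\le K\gamma^{-1}\mathbb P(L\setminus E).$$
This fails when $L$ approximates $E$ closely enough. ∎

### 5.3 The sets $S_n$ have limit $S$

We first show that $E=\{R(o)=r,\ T\text{ infinite}\}$ is null. Otherwise, choose $K$ with $\mathbb P(D^*>K)\le\mathbb P(E)/2$. Let $V$ be the first vertex of generation $j$, and put $E_j=E\cap\{d_V\le K\}$. Then $\mathbb P(E_j)\ge\mathbb P(E)/2$.

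Replace $T_V$ by a connector entered through socket 1. The value of $f$ at address $V$ drops from at least $(1-c)/K$ to less than $\delta$. So $R(o)$ strictly decreases. The address $V$ is still the first in its generation, and this contradicts Lemma 11. Thus
$$\text{almost surely, if }T\text{ is infinite then no vertex has }R=r.\tag{8}$$

Let $F_m$ be the local event that $T$ has height at most $m$. On components of $G_n$ that are trees, $R_n$ is exactly the PageRank of that tree. So by (7), both $S$ and $S_n$ agree with the local rule $(S\cap F_m)\cup(L_m\setminus F_m)$ outside the local event $L^m\setminus(L_m\cup F_m)$. By (8), the probability of the latter event tends to zero. Hence $S_n$ has limit $S$.

### 5.4 There are no thin clusters

Suppose that the event $E$ that $o$ lies in a thin cluster has positive probability.

*A canonical ray.* For a half-tree $y$, let $s^*(y)$ be the largest $s\in[0,1]$ for which some ray from its root is kept under $f_{y,s}$. Put $s^*(y)=-1$ if there is no such $s$. The maximum is attained, by continuity in $s$ and König's lemma.

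Define the *greedy path* by $v_0=o$, with $v_{i+1}$ the first child $w$ of $v_i$ that maximises $s^*(T_w)$. It has the following property.

> **(G)** If a kept downward ray starts at $v_i$, under the solution on $T$ or under some $f_{T_{v_i},s}$, then $v_i,v_{i+1},\dots$ is such a ray.

Indeed, if the given ray passes through the child $w$, then $f(v_i)\le s^*(T_w)\le s^*(T_{v_{i+1}})$. So a kept ray starts at $v_{i+1}$, and (G) follows by induction. In particular, on $E$ the greedy path is a kept ray.

*Most degrees on the ray are bounded.* By (6), every kept vertex $v$ satisfies $c(1-c)\sum_{u\sim v}1/d_u\le r$. With $D_i^*$ independent copies of $D^*$, put
$$\psi(d)=\mathbb P\Big(c(1-c)\sum_{i\le d-2}1/D_i^*\le r\Big).$$
This decays exponentially in $d$, so $A=\mathbb E[(D^*-1)\psi(D^*)]$ is finite. Put $\lambda=(2A+2)^6$ and choose $K$ such that
$$\mathbb E\big[(D^*-1)\psi(D^*)\lambda^{1\{D^*>K\}}\big]\le A+1.$$

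Consider kept paths from $o$ with $m$ interior vertices. Give each the weight $\lambda^Z$, where $Z$ is its number of interior vertices of degree above $K$. The degrees of the off-path children are independent, so the expected total weight is at most $\mu(A+1)^m$. Hence some such path has $Z\ge m/6$ with probability at most $\mu2^{-m}$.

Let $E_j$ be the event that $E$ holds and $v_j,v_{j+1},v_{j+2}$ have degree at most $K$. Then
$$\sum_{j=1}^{m-2}\mathbb P(E_j)\ge(m/2-2)\big(\mathbb P(E)-\mu2^{-m}\big)$$
for large $m$. So $\mathbb P(E_j)\ge\mathbb P(E)/3$ for infinitely many $j$.

*The surgery.* Let $\mathcal Y$ be the set of pluggable half-trees with a safe ray from the root. On $E_j$ we have $T_{v_{j+2}}\in\mathcal Y$, so $\mathcal Y$ has positive GW probability. Let $\Gamma$ consist of the connectors entered through socket 1 that have members of $\mathcal Y$ in the other three sockets. Then $\Gamma$ also has positive GW probability.

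On $E_j$, replace $T_{v_{j+1}}$ by a member of $\Gamma$. Apply (T) with $(z,u,z')=(v_j,v_{j+1},v_{j+2})$. In the new tree $T'$, the cluster of $o$ has at least three ends. So $T'\notin E$.

For $1\le i\le j$, apply (G) and (T) inside $T_{v_i}$ with boundary value $s^*(T_{v_i})$. After the replacement there is still a kept ray from $v_i$, so
$$s^*(T'_{v_i})\ge s^*(T_{v_i}).$$
The subtrees of the siblings of $v_i$ are unchanged. So the greedy path of $T'$ also begins with $v_0,\dots,v_j$. The replaced address is thus one of the at most $K$ children of the $j$-th greedy vertex of $T'$. This contradicts Lemma 11, and hence $\zeta_0=0$.

### 5.5 There is at most one class

Let $X$ and $X'$ be classes. By Lemma 5, $\mathbb E[1_X(\deg_S-2)]>0$. By (7), (8) and dominated convergence,
$$\mathbb E[1_{X\cap L_m}(\deg_{L_m}-2)]>0$$
for large $m$. Lemma 5, applied to $L_m$, shows that $X$ contains branching $L_m$-clusters with positive probability. Fix $m$ that works for both $X$ and $X'$, and let $k$ be the type depth for $L_m$ from Section 4.

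Such a cluster contains a bi-infinite path $P$ and a ray leaving $P$. Take consecutive vertices $z,u,z'$ on this ray, in this order, at distance more than $k$ from $P$. For some type $t$ and some $K$, with positive probability this configuration occurs in $X$, with $d_u,d_{z'}\le K$ and with an edge of type $t$ on $P$. By Lemma 8, applied to $X\cap L_m$, almost surely all $L_m$-core edges of type $t$ lie in $X$.

The half-tree $T_{(u,z)}$ has three properties:

- it is pluggable;
- it contains a bi-infinite $L_m$-open path with an edge of type $t$, at distance more than $k$ from its root;
- this path is joined to the root by safe vertices.

These properties depend only on the half-tree, so they have positive GW probability. The same holds for $X'$, with some type $t'$ and a common $K$.

With positive probability, $o$ is the centre of a connector that carries one half-tree of each of these two sorts. A single $S$-cluster then contains $L_m$-core edges of both types $t$ and $t'$. Therefore $X=X'$.

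We have shown that $\zeta_1=\zeta(r)$. Theorem 1(c) now gives the limits of $|C_1|/n$ and $|C_2|/n$.

### 5.6 Continuity and quantiles

König's lemma shows that $\zeta(\cdot)$ is right-continuous. For left-continuity, suppose that $\zeta(r)>0$. The event that the cluster of $o$ contains a ray with $\sup R<r$ is invariant. It has positive probability by Section 5.5, since $R\le r-1/m$ on $L_m$. So it holds almost surely on the unique class. By (8), the finite path from $o$ to that ray also has $R<r$. Hence $\zeta(r-)=\zeta(r)$.

Finally, let $[r_-,r_+]$ be the interval of $(1-\alpha)$-quantiles of $R(o)$. The function $\zeta(\cdot)$ is constant on it, because $R(o)$ has no mass in its interior and $\zeta(\cdot)$ is continuous. For every $\varepsilon>0$, with high probability the set left by removing the top $\lfloor\alpha n\rfloor$ vertices lies between $\{R_n\le r_--\varepsilon\}$ and $\{R_n\le r_++\varepsilon\}$. Monotonicity and continuity complete the proof. ∎

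## 6. Proof of Theorem 4

In both examples, all degrees of $G_n$ are taken in the support of $D$.

**(a)** Let the centrality of a vertex be its number of neighbours of smaller degree, and keep the vertices of centrality zero. Open edges then join only vertices of equal degree.

Use the degrees $a+1,\dots,a+J$. Let $\mathbb P(D^*=a+j)=\lambda_j/a$ for $j<J$, and put the remaining mass on $a+J$. The clusters of degree $d$ are Galton–Watson trees with mean offspring
$$(d-1)\,\mathbb P(D^*=d)\,\mathbb P(D^*\ge d)^{d-2}.$$
As $a\to\infty$, for $d=a+j$ this tends to $\lambda_je^{-\lambda_1-\dots-\lambda_{j-1}}$ if $j<J$, and to infinity if $j=J$.

Choose the $\lambda_j$ successively so that all these limits exceed 1, and then take $a$ large. Each degree carries branching clusters. By Theorem 1, each degree carries its own giant.

**(b)** Since $c<1/3$, we can fix $\lambda>1$ with $\lambda c/(1-c)<1/2$. Use the degrees $a$ and $b=a+1$, with $\mathbb P(D^*=a)=\theta=\lambda/a$ and $a$ large. Put
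$$\kappa=c(1-c)(1/a-1/b),\qquad r=1+\kappa.$$
By (5), vertices of degree $a$ have $R\le1$ and are kept. A vertex $v$ of degree $b$ has
$$R(v)=1+\kappa Y(v),\qquad Y(v)=b\sum_{j\ge1}c^{j-1}\,\mathbb P_v(d_{W_j}=a).$$
If $v$ has a neighbour of degree $a$, the term $j=1$ is at least 1 and the term $j=3$ is positive. So $v$ is removed. Thus no open edge of $G_n$ joins different degrees.

The vertices of degree $a$ contain a giant, because $(a-1)\theta>1$.

For degree $b$, work under $\hat{\mathbb P}$. Let $F$ be the event that $o$, $o'$ and all their neighbours have degree $b$. Then $\hat{\mathbb P}(F)=(1-\theta)^{2b}\to e^{-2\lambda}$.

Given $F$, reveal degrees as the walk from $o$ proceeds. At time 1 the walk is at a vertex of degree $b$. At any later time, it reaches a new vertex of degree $a$ with probability at most $\theta$. To revisit that vertex by time $j$, it must backtrack at least once, which has conditional probability at most $j/a$. Hence
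$$\hat{\mathbb E}[Y(o)\mid F]\le b\theta\sum_{j\ge2}c^{j-1}(1+j^2/a)\ \longrightarrow\ \frac{\lambda c}{1-c}<\frac12\qquad(a\to\infty).$$
The same bound holds for $o'$. By Markov's inequality, there is $\eta>0$, independent of large $a$, such that both ends of $e$ lie in $S'=\{d_o=b,\ R(o)<r\}$ with probability at least $\eta$. Therefore, for large $a$,
$$\mathbb E[1_{S'}(\deg_{S'}-2)]\ge a\eta-2>0.$$
By (7), the same expectation is positive for the local event $L_m\cap\{d_o=b\}$ when $m$ is large. Lemma 5 and Theorem 1 give a giant among the degree-$b$ vertices of $L_m(G_n)\subseteq S_n$. It is disjoint from the giant of degree $a$, and no open edge joins them. ∎
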